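# Exact wave optics and detectability of gravitational waves microlensed near type-I and type-II macroimages

Claude

*Autonomous unpublished manuscript*

## Abstract

A strongly lensed gravitational wave is also diffracted by the stars of the lens galaxy. The dependence of this effect on the type of the macroimage has so far been studied by numerical integration or perturbation theory. We treat it analytically, both for one microlens and for a field of them.

For one point mass in arbitrary convergence and shear, we reduce the amplification factor to a single absolutely convergent integral. We prove that an aligned microlens demagnifies a type-II image at every frequency if and only if the convergence is below unity. Type-II images have been reported to show larger mismatches than type-I images and to be better described by an isolated point mass template. We prove that both orderings are reversed for light microlenses.

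For a Poisson field, we obtain the mean-square waveform distortion exactly, at any frequency and stellar density, and we bound the error made by adding single-star distortions. For light stars, we prove that the amplitude and phase of the full nonlinear signal converge to two Brownian motions in frequency, whose cross-correlation records the image type. This limit gives a closed formula for the mean mismatch, a signal-to-noise threshold that no search can evade, and an explicit optimal statistic.

## 1 Introduction

A galaxy on the line of sight can split a gravitational wave (GW) into several macroimages. These form at minima (type I), saddle points (type II) and maxima (type III) of the arrival time. Each macroimage then crosses the stars of the galaxy. In the band of ground-based detectors the wavelength is comparable to, or larger than, their Schwarzschild radii, so this microlensing must be treated in wave optics (Takahashi & Nakamura 2003; Diego et al. 2019; Cheung et al. 2021; Mishra et al. 2021).

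Yeung et al. (2023, hereafter Y23) studied one point mass near macroimages of magnification $|\mu|\lesssim10$. By integrating over the lens plane numerically and analysing injections, they reached three conclusions. Type-II images are typically demagnified, they show larger mismatches than type-I images, and they are recovered more successfully by an isolated point mass template. Y23 left fields of microlenses, and a practical route to sub-percent accuracy, for later work.

The embedded point mass (Chang & Refsdal 1979) can now be computed much faster (Shan et al. 2023; Villarrubia-Rojo et al. 2025). To our knowledge, however, it has been solved only without shear, and current search studies evaluate it numerically (Deka et al. 2026; Wadekar et al. 2026).

For stellar fields, Zumalacárregui & Shan (2026) built a stochastic model from $10^4$ simulations of type-I images with $\mu\le5$. Oguri & Takahashi (2022) expressed the amplitude and phase dispersions, at one and two frequencies, as integrals over the convergence power spectrum. They worked in the Born approximation and left a thorough study of image type open. Further orders of perturbation theory were computed by Mizuno & Suyama (2023) and Nakazono & Suyama (2026), and non-perturbative correlation functions are known for Gaussian potentials (Macquart 2004). Choi, Urrutia & Zumalacárregui (2026) used a Gaussian covariance and its eigenmodes to forecast the detection of diffraction by dark haloes.

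Here we solve the single-lens problem for all image types and identify regimes in which the conclusions of Y23 hold or fail. We then treat a Poisson field without expanding in the potential. The central step is an exact identity between the many-star diffraction problem and a random sum of wavevectors. It lets us derive the limiting law of the microlensed waveform with control of all nonlinear terms.

Section 2 sets up the diffraction integral, the mismatch and the stellar field. Section 3 derives the results, first for one microlens and then for a field. Section 4 discusses their scope, and the Appendix proves two error estimates. We use geometrical units.

## 2 Methods

### 2.1 Diffraction integral near a macroimage

We place the origin of the lens plane at the macroimage and measure lengths in Einstein radii of a reference mass $m$ at redshift $z_{\rm L}$. Let $w=8\pi(1+z_{\rm L})mf$ and $\nu=w/2$. The macromodel has convergence $\kappa$ and shear $\gamma\ge0$. Its eigenvalues $\lambda_{1,2}=1-\kappa\pm\gamma$ are assumed non-zero, and $\mu=1/(\lambda_1\lambda_2)$. For a microlens potential $\psi$, the amplification factor is

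$$F=\frac{w}{2\pi i}\int d^2x\,\exp\left\{iw\left[\tfrac12(\lambda_1x_1^2+\lambda_2x_2^2)-\psi(x)\right]\right\}. \tag{1}$$

As usual, the integral is defined by replacing $\lambda_j$ with $\lambda_j+i\eta$ and letting $\eta\to0^+$. Without microlenses it equals $F_0=\sqrt{|\mu|}$, $-i\sqrt{|\mu|}$ or $-\sqrt{|\mu|}$ for types I, II and III.

Let $d\sigma_\eta$ be the complex Gaussian measure proportional to $\exp[i\nu\sum_j(\lambda_j+i\eta)x_j^2]\,d^2x$, normalized to unit integral. The effect of microlensing is the ratio

$$R=\frac{F}{F_0}=\lim_{\eta\to0^+}\int e^{-iw\psi}\,d\sigma_\eta . \tag{2}$$

We write $\int e^{ik\cdot x}d\sigma_\eta=1+H_\eta(k)$. Then $|1+H_\eta|\le1$, and $H_\eta$ converges pointwise to

$$H(k)=e^{-i\Theta(k)}-1,\qquad \Theta(k)=\frac1{2w}\left(\frac{k_1^2}{\lambda_1}+\frac{k_2^2}{\lambda_2}\right). \tag{3}$$

### 2.2 Mismatch of a weakly distorted signal

As in Y23, we take the intrinsic source parameters to be known from another macroimage. Let $p(f)\propto|h_{\rm macro}(f)|^2/S_{\rm n}(f)$ be the noise-weighted spectrum, normalized as a probability density on a band $0<f_1\le f\le f_2$. Put $\|G\|^2=\int p|G|^2df$, and let $\bar f$ and $V_1$ be the mean and variance of $f$ under $p$. The effective micro-magnification of Y23 is $\|R\|^2$, and the match is

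$$\mathcal M=\max_t\frac{\left|\int pRe^{-itf}df\right|}{\|R\|}.$$

Let $\Pi$ be the real-orthogonal projection that removes $1$, $i$ and $if$, which correspond to changes of amplitude, phase and arrival time. If $R$ equals $1+G$ up to a phase linear in $f$, then

$$1-\mathcal M=\tfrac12\|\Pi G\|^2+O(\|G\|^3). \tag{4}$$

To see this, note that $\|1+G\|^2(1-\mathcal M^2)$ is the squared distance from $1+G$ to the set $\{ce^{itf}:c\in\mathbb C,\,t\in\mathbb R\}$. The nearest point obeys $\|ce^{itf}-1\|\le2\|G\|$. Now $|\int pe^{itf}df|$ behaves as $1-V_1t^2/2$ near $t=0$ and stays away from 1 elsewhere. Hence $c-1$ and $t$ are $O(\|G\|)$. Linearizing in them gives the distance $\|\Pi G\|+O(\|G\|^2)$, which proves (4).

### 2.3 Fields of microlenses

We model the stars as a Poisson process of positions $z_j$ and masses $q_jm$, with intensity $dn(q)\,d^2z$. The measure $n$ is finite and has bounded support. We choose $m=\langle M^2\rangle/\langle M\rangle$, the mass-weighted mean stellar mass, so that the stellar convergence is $\kappa_*=\pi\int q\,dn=\pi\int q^2dn$. The potential is

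$$\psi(x)=\sum_jq_j\,v(x-z_j),\qquad v(x)=-K_0(|x|/L),\qquad \hat v(k)=-\frac{2\pi}{k^2+L^{-2}}. \tag{5}$$

For $|x|\ll L$, $v$ is the point-mass potential $\ln|x|$ plus a constant. Each star is compensated by an equal negative mass spread over the large scale $L$. This is a stationary version of the negative mass sheet used in simulations, and it keeps $\kappa$ equal to the total convergence. For the field, the limit (2) is taken in mean square. Its existence is shown in Section 3.4.

We use standard properties of Poisson processes (Last & Penrose 2017). Let sums and products run over the points, and let integrals be taken against the intensity. For bounded integrable functions $a$ and $a'$,

$$\begin{aligned}
\mathbb E\prod(1+a)&=e^{\int a},\\
\mathbb E\Big[\prod(1+a)\sum a'\Big]&=e^{\int a}\int(1+a)a',\\
\mathbb E\Big[\sum a\sum a'\Big]&=\int a\int a'+\int aa'.
\end{aligned} \tag{6}$$

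If $Y$ is a square-integrable function of the process and $\Delta_kY$ is its change when a point $k$ is added, the Poincaré inequality states that

$$\mathbb E|Y-\mathbb EY|^2\le\int\mathbb E|\Delta_kY|^2 . \tag{7}$$

## 3 Results

### 3.1 Amplification factor of an embedded point mass

Consider one microlens of mass $m$ at position $u$, so that $\psi=\ln|x-u|$. For every image type, every $\nu>0$ and any choice of $\tau_0>0$,

$$R=(\nu\tau_0)^{i\nu}\left\{\Gamma(1-i\nu)+\frac1{\Gamma(i\nu)}\int_0^\infty s^{i\nu-1}\left[\Phi(\tau_0s)-\frac1{1+s}\right]ds\right\}, \tag{8}$$

where, with principal square roots,

$$\Phi(\tau)=\prod_{j=1}^2\left(1+\frac{i\tau}{\lambda_j}\right)^{-1/2}\exp\left(-\frac{\nu\tau u_j^2}{1+i\tau/\lambda_j}\right). \tag{9}$$

The derivation uses the familiar representation of a power as a superposition of exponentials (e.g. Cressie et al. 1981). For $X>0$,

$$\int_0^\infty s^{\zeta-1}\left[e^{-sX}-\frac1{1+s}\right]ds=\Gamma(\zeta)\left[X^{-\zeta}-\Gamma(1-\zeta)\right]. \tag{10}$$

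This follows from Euler's integrals when $0<{\rm Re}\,\zeta<1$, and it extends analytically to $|{\rm Re}\,\zeta|<1$. Set $\zeta=i\nu$ and $X=\nu\tau_0|x-u|^2$, and integrate against $d\sigma_\eta$. The integrations can be exchanged, because the integral of the modulus in (10) is $O(1+|\ln X|)$.

The Gaussian integral $\int e^{-\nu\tau|x-u|^2}d\sigma_\eta$ equals (9) with $\lambda_j+i\eta$ in place of $\lambda_j$. Since ${\rm Re}[i/(\lambda_j+i\eta)]\ge0$, we have $|\Phi|\le C/(1+\tau)$ and $|\Phi-1|\le C\tau$, uniformly for small $\eta$. Dominated convergence gives (8).

As a check, take $\lambda_1=\lambda_2=1$ and expand the exponential. The result is the isolated-lens formula $e^{\pi\nu/2}\nu^{i\nu}\Gamma(1-i\nu)\,{}_1F_1(i\nu;1;i\nu|u|^2)$.

Equation (8) needs no integration window, even at a saddle point. With $s=e^t$, the integrand is analytic for $|{\rm Im}\,t|<\pi/2$ and decays as $e^{-|{\rm Re}\,t|}$ on each closed substrip. For any $\vartheta<\pi/2$, the trapezoidal rule with $N$ nodes of spacing $\Delta t$ therefore has error $O(e^{-2\pi\vartheta/\Delta t}+e^{-N\Delta t/2})$ (Trefethen & Weideman 2014). Balancing the two terms gives $O(e^{-\sqrt{\pi\vartheta N}})$ at fixed frequency and lens parameters.

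### 3.2 Demagnification of type-II images

For a microlens aligned with a type-II image ($u=0$, $\gamma>|1-\kappa|$), we find

$$|R|^2=1-(1-\kappa)\int_0^\infty\mathcal E(t)\sin(2\nu t)\,dt, \tag{11}$$

$$\mathcal E(t)=\frac{1}{\gamma^2+|\mu|^{-1}\sinh^2t}\int_0^{2\pi}\frac{d\varphi}{2\pi}\left(\frac1{|\mu|}+\frac{\gamma^2\sin^2\varphi}{\sinh^2t}\right)^{1/2}. \tag{12}$$

The kernel $\mathcal E$ is positive and decreases strictly to zero. Pairing consecutive half-periods of the sine shows that the integral in (11) is positive. **The image is therefore demagnified at every frequency if $\kappa<1$, magnified at every frequency if $\kappa>1$, and unchanged in amplitude if $\kappa=1$.** The same holds for $\|R\|^2$, whatever the microlens mass, source or detector. This is the wave-optics counterpart of the demagnification of saddle points in geometrical optics (Schechter & Wambsganss 2002).

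To prove (11), treat $x$ as a complex number, so that $\sum_j\lambda_jx_j^2=(1-\kappa)|x|^2+\gamma\,{\rm Re}\,x^2$. Write the regulated $|F|^2$ as a double integral over $x$ and $x'$, and substitute $x=e^{t+i\varphi}x'$. The microlens then enters only through the factor $e^{-2i\nu t}$. Define

$$a=\eta\cosh t-i(1-\kappa)\sinh t,\qquad g=\gamma(\sinh^2t+\sin^2\varphi)^{1/2}.$$

With $x'=re^{i\theta}$ and a shift of $\theta$, the remaining exponential is $\exp[-2\nu e^tr^2(a-ig\cos2\theta)]$. The measure is $e^{2t}r^3\,dr\,d\theta\,dt\,d\varphi$. Integrate over $r$, and use $\int_0^{2\pi}(a-ig\cos2\theta)^{-2}d\theta=2\pi a(a^2+g^2)^{-3/2}$, valid for ${\rm Re}\,a>0$. Subtracting the same expression without the microlens gives

$$|F|^2-|F_0|^2=\lim_{\eta\to0^+}\frac1{4\pi}\int_{-\infty}^\infty dt\int_0^{2\pi}d\varphi\,\frac{(e^{-2i\nu t}-1)\,a}{(a^2+g^2)^{3/2}}. \tag{13}$$

At a saddle point,

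$${\rm Re}(a^2+g^2)=\eta^2\cosh^2t+|\mu|^{-1}\sinh^2t+\gamma^2\sin^2\varphi .$$

The integrand is thus bounded by $C\min(1,|t|)/(\sinh^2t+\sin^2\varphi)$. This bound is integrable, so we may set $\eta=0$.

Only the sine part survives by parity. This gives (11) with

$$\mathcal E=\frac{\sinh t}{2\pi|\mu|}\int_0^{2\pi}(A^2\cos^2\varphi+B^2\sin^2\varphi)^{-3/2}d\varphi,$$

where $A^2=|\mu|^{-1}\sinh^2t$ and $B^2=A^2+\gamma^2$. The substitution $\tan\varphi=(A/B)\cot\varphi'$ changes the exponent from $-3/2$ to $1/2$ and produces a factor $(AB)^{-2}$. This is (12).

At high macromagnification, alignment is not needed. Fix $u$, $\nu$ and $\lambda_1>0$, let $\lambda_2\to0^\pm$, and choose $\tau_0=|\lambda_2|$. Then $\Phi(\tau_0s)\to(1\pm is)^{-1/2}$, with the uniform bounds $|\Phi|\le(1+s^2)^{-1/4}$ and $|\Phi-1|\le Cs$. Dominated convergence and the beta integral give

$$\frac{R}{(\nu|\lambda_2|)^{i\nu}}\to e^{\pm\pi\nu/2}\,\frac{\Gamma(\frac12-i\nu)}{\sqrt\pi},\qquad |R|^2\to1\pm\tanh\pi\nu . \tag{14}$$

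The upper sign is for type I and the lower for type II.

The limit does not depend on $u$, in line with the weak dependence on impact parameter seen by Y23. The logarithmic slope of $|R|$ is $\pm\frac\pi2(1\mp\tanh\pi\nu)$. As the band shrinks around a given $\nu$, this slope dominates (4), so the ratio of type-II to type-I mismatch tends to $e^{4\pi\nu}$. In this regime the ordering reported by Y23 holds.

### 3.3 Light microlenses and the isolated lens template

Now let $\nu\to0$ at fixed $u$, $\kappa$ and $\gamma$, and take $\tau_0=1$. Put $c_j=i/\lambda_j$. Replacing $s^{i\nu}$ and the exponentials in (9) by 1 changes the integral in (8) by $O(\nu)$. After the substitution $s\to1/s$, what remains is

$$\int_0^\infty\left[\frac1{\sqrt{s+c_1}\sqrt{s+c_2}}-\frac1{1+s}\right]ds=-2\ln\frac{\sqrt{c_1}+\sqrt{c_2}}2 .$$

Since $1/\Gamma(i\nu)=i\nu+O(\nu^2)$, there is a real constant $c_0$ such that

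$$\ln R=\chi\nu+i\nu(\ln\nu+c_0)+O(\nu^2), \tag{15}$$

$$\chi=2\arg(\sqrt{c_1}+\sqrt{c_2})=\begin{cases}\pi/2&\text{type I},\\ -\arcsin[(1-\kappa)/\gamma]&\text{type II},\\ -\pi/2&\text{type III}.\end{cases} \tag{16}$$

Compare this signal with an isolated point mass template of mass $\xi m$, where $\xi\ge0$ and the template's impact parameter both stay bounded. The template obeys (15) with $\chi=\pi/2$. Let $\beta=4\pi(1+z_{\rm L})m$, and let $V_2=\|\Pi(if\ln f)\|^2$. We apply (4) to the ratio of signal to template, which changes the weight $p$ only by a relative amount $O(\beta)$. The result is

$$1-\mathcal M=\frac{\beta^2}2\left[\left(\chi-\frac{\pi\xi}2\right)^2V_1+(1-\xi)^2V_2\right]+O(\beta^3). \tag{17}$$

Setting $\xi=0$ gives the mismatch with the un-microlensed waveform. Every saddle point has $|\chi|<\pi/2$. **A sufficiently light microlens therefore produces a smaller mismatch at a type-II image than at a type-I image.**

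The leading term of (17) is minimized by

$$\xi=\max\left\{0,\ \frac{2\pi\chi V_1+4V_2}{\pi^2V_1+4V_2}\right\}. \tag{18}$$

For type I, $\xi=1$ and the leading term vanishes, so the isolated template fits the signal and returns the true mass. For type II, $\xi<1$ and a residual of order $\beta^2$ always remains.

The fiducial saddle point of Y23 has $\kappa=\gamma=5/9$, so $\chi=-\arcsin(4/5)\simeq-0.927$. After a suitable linear function is subtracted, $f\ln f$ has Lipschitz constant $\frac12\ln(f_2/f_1)$. Hence $V_2\le\frac14V_1\ln^2(f_2/f_1)$. For any band with $f_2\le10f_1$, equation (18) then gives $\xi=0$. At leading order, these templates recover none of the distortion.

These statements concern $\nu\ll1$. They do not conflict with the successful type-II recoveries of Y23, which involved redshifted masses above $30\,{\rm M}_\odot$.

### 3.4 Exact statistics of a field of microlenses

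For the field (5), we remove the Shapiro delay at the origin, which is only a time shift, and define the distortion

$$G=Re^{iw\psi(0)}-1 .$$

Let $S$ be the sum over stars of the distortion that each would produce alone. Each term is exact in the mass of that star. The sum is formed at $\eta>0$, before the limit is taken.

Put $a_q=e^{-iwqv}-1$, which lies in $L^1\cap L^2$. Define a finite isotropic measure on wavevectors, and an associated radial function, by

$$d\Lambda(k)=\frac{d^2k}{(2\pi)^2}\int|\hat a_q(k)|^2dn(q), \tag{19}$$

$$D(y)=\int(1-\cos k\cdot y)\,d\Lambda=\frac12\int dn\int d^2z\,|a_q(z+y)-a_q(z)|^2 . \tag{20}$$

Let $\{k_i\}$ be an auxiliary Poisson process of intensity $\Lambda$, and let $K=\sum_ik_i$. Such sums describe the total deflection in multiple Coulomb scattering (Molière 1948) and in random star fields (Katz, Balbus & Paczyński 1986). Here they determine the diffracted waveform's second moments.

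**At every frequency, stellar density and image type,** we have $\mathbb E|R|^2=1$ and

$$\mathbb E|G|^2=2-2\,{\rm Re}\left[\frac{w}{iF_0}\int_0^\infty r\,e^{i\nu(1-\kappa+i0)r^2}J_0(\nu\gamma r^2)\,e^{-D(r)}dr\right], \tag{21}$$

$$\mathbb E|G-S|^2=\mathbb E\Big|H(K)-\sum_iH(k_i)\Big|^2 . \tag{22}$$

To prove this, attach to each star $(z,q)$ the phase

$$b_y=\exp\{-iwq[v(y-z)-v(-z)]\}.$$

Set $U_y=\prod b_y$ and $Z_y=\sum(b_y-1)$. At finite $\eta$ we then have $1+G=\int U_y\,d\sigma_\eta(y)$ and $S=\int Z_y\,d\sigma_\eta(y)$.

By (6), all first and second moments of the family $\{U_y,Z_y\}$ are fixed by the single function $I(y,y')=\int(b_y\bar b_{y'}-1)$. Indeed $U_0=1$, and

$$\begin{aligned}
\mathbb E\,U_y\bar U_{y'}&=e^{I(y,y')},\\
\mathbb E\,U_y\bar Z_{y'}&=e^{I(y,0)}[I(y,y')-I(y,0)],\\
\mathbb E\,Z_y\bar Z_{y'}&=I(y,0)I(0,y')+I(y,y')-I(y,0)-I(0,y').
\end{aligned}$$

The factor containing $v(-z)$ cancels in $b_y\bar b_{y'}$. Also $a_q+\bar a_q=-|a_q|^2$. Parseval's identity therefore gives

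$$I(y,y')=\int dn\int d^2z\left[a_q(y-z)\bar a_q(y'-z)-|a_q(z)|^2\right]=-D(y-y').$$

Now attach to each auxiliary point the phase $b_y=e^{ik\cdot y}$. By (20), this produces the same function $I$. The two families therefore have identical first and second moments. In the auxiliary family, the integrals against $d\sigma_\eta$ equal $1+H_\eta(K)$ and $\sum_iH_\eta(k_i)$.

These auxiliary variables converge in mean square as $\eta\to0$, by dominated convergence. Hence so do $G$ and $S$, and the pair $(G,S)$ has the same means and Hermitian second moments as $(H(K),\sum_iH(k_i))$. This proves (22), and also $\mathbb E|R|^2=\mathbb E|e^{-i\Theta(K)}|^2=1$. It follows that $\mathbb E|G|^2=2-2\,{\rm Re}\,\mathbb E(1+G)$. Inserting $\mathbb EU_y=e^{-D(y)}$ and integrating over the direction of $y$ gives (21).

Equation (22) contains all collective effects of the stars. To bound them, define

$$b=\max_j|\lambda_j|^{-1},\qquad r_{\rm F}^2=\frac b{2w},\qquad \epsilon=\kappa_*wb,\qquad \ell=\ln\frac{L^2}{r_{\rm F}^2}.$$

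The Appendix shows that, whenever $\ell\ge2$,

$$\left(\mathbb E|G-S|^2\right)^{1/2}\le8\epsilon\ell,\qquad|\mathbb ES|\le2\epsilon\ell . \tag{23}$$

No individual star is assumed to be a weak lens, so (23) also covers heavy remnants.

### 3.5 Brownian limit for light stars

Let $B(\varphi)=\cos^2\varphi/\lambda_1+\sin^2\varphi/\lambda_2=\mu(1-\kappa-\gamma\cos2\varphi)$. Its angular mean is $Q_0=\mu(1-\kappa)$. The mean of its modulus is

$$Q=\begin{cases}|\mu(1-\kappa)|&\text{types I and III},\\[4pt] \dfrac2\pi\left[\sqrt{|\mu|}+|\mu|(1-\kappa)\arcsin\dfrac{1-\kappa}\gamma\right]&\text{type II}.\end{cases} \tag{24}$$

Define the time-scale

$$t_*=2\pi^2\kappa_*Q\,(1+z_{\rm L})m\simeq9.7\times10^{-5}\,{\rm s}\ \ \kappa_*Q\,\frac{(1+z_{\rm L})m}{{\rm M}_\odot}. \tag{25}$$

Fix the macromodel, the band and the measure $n$, so that $\kappa_*$ is fixed and need not be small. Let $m\to0$, and write $\delta$ for the value of $w$ at $f_1$. Suppose that $\tilde L=L\sqrt\delta$, the compensation scale in Fresnel units, tends to infinity no faster than some power of $1/\delta$.

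**Then $G/\sqrt{t_*}$ converges to $W_1+iW_2$, where $W_1$ and $W_2$ are jointly Gaussian standard Brownian motions in frequency.** The convergence is in distribution in the norm $\|\cdot\|$, and second moments also converge. The covariances are

$$\mathbb E\,W_1(f)W_1(f')=\mathbb E\,W_2(f)W_2(f')=\min(f,f'), \tag{26}$$

$$\mathbb E\,W_1(f)W_2(f')=-\frac{Q_0}{\pi Q}\Big[(f'+f)\ln(f'+f)+(f'-f)\ln|f'-f|-2f'\ln f'\Big]. \tag{27}$$

For the proof, put $\omega=f/f_1$ and multiply all lengths by $\sqrt\delta$. The intensity of stars becomes $\delta^{-1}dn\,d^2z$, the scale $L$ becomes $\tilde L$, and $\omega$ replaces $w$ in (3). Let $\Psi_\omega\in L^2$ be the function with Fourier transform

$$\hat\Psi_\omega=\frac{2\pi i\omega H}{k^2}=\frac{2\pi\omega}{k^2}\left[\sin\Theta-i(1-\cos\Theta)\right].$$

This is the Born kernel of Oguri & Takahashi (2022). Starting from (23), the Appendix proves that, in root mean square and uniformly over the band,

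$$\delta^{-1/2}G=\delta^{1/2}{\sum_j}'q_j\Psi_\omega(z_j)+O\!\left(\delta^{1/2}\ln\frac1\delta+\frac1{\tilde L}\right). \tag{28}$$

The prime denotes the centred (compensated) Poisson sum.

The kernel does not depend on $\delta$. As a function of the intensity parameter $1/\delta$, the sum therefore has independent, identically distributed, square-integrable increments. The central limit theorem in a separable Hilbert space shows that the first term of (28) has a Gaussian limit. Its covariance is independent of $\delta$, and equals $\kappa_*/\pi$ times the overlap integral of the kernels.

To evaluate the overlaps, note that $\Theta$ is even. The real and imaginary parts of $\hat\Psi_\omega$ are thus the transforms of the real and imaginary parts of $\Psi_\omega$. Use Parseval's identity and substitute $s=|B(\varphi)|k^2/2$. Then

$$\Theta={\rm sgn}(B)\,\frac s\omega,\qquad\frac{d^2k}{k^4}=\frac{|B|\,d\varphi\,ds}{4s^2}.$$

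With $x=1/\omega$ and $y=1/\omega'$, the real–real, imaginary–imaginary and real–imaginary covariances are $\frac12\kappa_*\omega\omega'$ times, respectively,

$$\begin{aligned}
Q\int_0^\infty\frac{\sin xs\,\sin ys}{s^2}ds&=\frac\pi2Q\min(x,y),\\
Q\int_0^\infty\frac{(1-\cos xs)(1-\cos ys)}{s^2}ds&=\frac\pi2Q\min(x,y),\\
-Q_0\int_0^\infty\frac{\sin xs\,(1-\cos ys)}{s^2}ds&=-\frac{Q_0}2\big[(x+y)\ln(x+y)+(x-y)\ln|x-y|-2x\ln x\big].
\end{aligned}$$

The first two follow from $\int_0^\infty(1-\cos xs)s^{-2}ds=\pi|x|/2$. The third follows from $\int_0^\infty\sum_ic_i\sin(x_is)\,s^{-2}ds=-\sum_ic_ix_i\ln|x_i|$, valid when $\sum_ic_ix_i=0$. All three are homogeneous of degree one, so the factor $\omega\omega'$ replaces $(x,y)$ by $(\omega',\omega)$. Since $\frac\pi4\kappa_*Qw=t_*f$, we obtain (26) and (27).

Equation (26) is what the Born integrals of Oguri & Takahashi (2022) give for a white convergence spectrum. Equation (28) shows that the full nonlinear problem has this limit.

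Apart from the scale $t_*$, neither the amplitude nor the phase alone carries information on the image type. Their correlation does. The coefficient $Q_0/Q$ is $+1$ for every minimum, and it is negative for every saddle point with $\kappa<1$. For the fiducial saddle point of Y23 it is $-0.94$.

### 3.6 Detectability of a field of microlenses

The variable $\|G\|^2/t_*$ converges both in distribution and in expectation, so it is uniformly integrable. Since $1-\mathcal M\le C\|G\|^2$, we may average (4). A Brownian motion is a superposition of step functions with independent coefficients, so

$$\mathbb E\|\Pi(W_1+iW_2)\|^2=\int_{f_1}^{f_2}\left(\|\Pi\,1_{f>s}\|^2+\|\Pi\,i1_{f>s}\|^2\right)ds .$$

Let $P$ be the cumulative distribution of $p$. Evaluating the projections gives the mean mismatch

$$\mathbb E(1-\mathcal M)=t_*f_{\rm eff}\,[1+o(1)], \tag{29}$$

$$f_{\rm eff}=\int_{f_1}^{f_2}\left\{P(s)[1-P(s)]-\frac1{2V_1}\left[\int_s^{f_2}(f-\bar f)\,p\,df\right]^2\right\}ds .$$

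The lens enters only through $t_*$, and the source and detector only through $f_{\rm eff}$. For a flat spectrum, $f_{\rm eff}=7(f_2-f_1)/60$.

The triangle inequality shows that, at equal $|\lambda_1|$ and $|\lambda_2|$, a saddle point has a strictly smaller $Q$ than a minimum. In equal fields of light stars, type-II images thus have the smaller mean mismatch. The two fiducial images of Y23, with $\mu=11$ and $\mu=-9$, have $Q=6$ and $Q\simeq4.27$.

We can also bound the performance of every possible search. Let the un-microlensed image have signal-to-noise ratio (SNR) $\rho$ in stationary Gaussian noise. Consider any test whose false-alarm probability is at most $P_{\rm FA}$ for every amplitude, phase and arrival time of that waveform.

For a given stellar field, the signal lies at noise-weighted distance $d=\rho\|R\|(1-\mathcal M^2)^{1/2}\le\rho\|G\|$ from one of these null signals. Two unit Gaussian distributions whose means are a distance $d$ apart differ in total variation by at most $d/\sqrt{2\pi}$. Averaging over fields gives

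$$P_{\rm det}-P_{\rm FA}\le\left(\frac{\mathbb Ed^2}{2\pi}\right)^{1/2}\le\rho\left(\frac1{2\pi}\int p\,\mathbb E|G|^2df\right)^{1/2}. \tag{30}$$

Together with (21), this bound holds at all stellar masses and densities. In the Brownian limit its middle term is asymptotic to $\rho/(\sqrt\pi\rho_*)$, where

$$\rho_*=(t_*f_{\rm eff})^{-1/2}. \tag{31}$$

No template can therefore detect the field when $\rho\ll\rho_*$.

This scale is attained in the limiting Gaussian model, in which amplitude, phase and time are removed linearly by $\Pi$. The whitened residual is then $\rho\sqrt{t_*}\,\Pi(W_1+iW_2)$ plus unit white noise. As Choi et al. (2026) do for haloes, we diagonalize the signal covariance, here given by (26) and (27). Its eigenvalues $e_n$ are proportional to $(\rho/\rho_*)^2$ and sum to $2(\rho/\rho_*)^2$.

The corresponding data components $d_n$ are independent and normal. They have variance $1+e_n$ with microlensing and variance 1 without it. The Bayes factor between the two hypotheses of Y23 is therefore

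$$\ln\mathcal B^{\rm SLML}_{\rm SL}=\frac12\sum_n\left[\frac{e_n\,d_n^2}{1+e_n}-\ln(1+e_n)\right]. \tag{32}$$

By the Neyman–Pearson lemma, this is the most powerful statistic in that model. Its detection probability tends to 1 as $\rho/\rho_*\to\infty$, because this is already true of a threshold on the leading component $|d_1|$.

## 4 Discussion

The three findings of Y23 have different ranges of validity. Demagnification of a saddle point with $\kappa<1$ is robust. We have proved it at all frequencies for an aligned lens, and for any fixed lens position in the limits of low frequency and high magnification. The larger type-II mismatch holds for narrow-band signals at high magnification, but it is reversed for a light microlens and, on average, for a field of light stars. The advantage of type-II images for the isolated template is also reversed at low mass.

For searches, equation (8) supplies an embedded-lens template for every image type. Equations (26) and (27) supply a stochastic template for stellar fields with only two lens parameters, $t_*$ and $Q_0/Q$. It needs no training simulations and includes saddle points. A measurement of $t_*$ constrains the product $\kappa_*(1+z_{\rm L})\langle M^2\rangle/\langle M\rangle$ once the macromodel is known.

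To indicate the scale, take $\kappa_*=0.1$, $(1+z_{\rm L})m=1.5\,{\rm M}_\odot$ and a flat band 200 Hz wide. For the type-I and type-II images of Y23, the leading term of (29) gives mean mismatches of 0.20 and 0.15 per cent. The corresponding thresholds are $\rho_*\simeq22$ and $26$. In a real galaxy $\kappa_*$ is usually higher at the saddle point, which can outweigh its smaller $Q$.

Our results have several limitations. We assume a thin lens, a locally quadratic macromodel and, for fields, the compensated Poisson model (5). Within these assumptions, equations (8), (11), (21)–(23) and (30) involve no approximation. The Brownian law, by contrast, is a limit theorem. The constants in (23) are not optimized and are too large to certify the example above, and we have not compared that example with simulations. Rare heavy remnants make the distortion non-Gaussian. They are covered by (21)–(23) and (30), but not by (32).

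In summary, we have reduced the embedded point mass to one convergent integral and determined how its effect depends on the image type in several regimes. For a stellar field we have obtained exact second-order statistics, the limiting law of the waveform, and the SNR scale at which that distortion becomes detectable. Sharpening (23) and including heavy remnants in the likelihood are the natural next steps.

## Data Availability

This work is analytical. No data were generated or analysed.

## Appendix: Error estimates for the stellar field

**Proof of (23).** Since $|a_q(x)-a_q(x')|\le wq|v(x)-v(x')|$, equation (20) gives

$$D(y)\le\int(1-\cos k\cdot y)\,d\Lambda_0,\qquad d\Lambda_0=\frac{\kappa_*w^2}{\pi}\frac{d^2k}{(k^2+L^{-2})^2}.$$

The same upper bound holds for $\mathbb E(1-\cos K\cdot y)=1-e^{-D(y)}$.

Take $\alpha=1-1/\ell\in[\frac12,1)$ and $X(k)=(r_{\rm F}|k|)^{2\alpha}$. By scaling and isotropy, $|k|^{2\alpha}$ is a positive multiple of $\int(1-\cos k\cdot y)|y|^{-2-2\alpha}d^2y$. Hence both $\int X\,d\Lambda$ and $\mathbb EX(K)$ are at most

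$$\Omega=\int X\,d\Lambda_0=\kappa_*w^2r_{\rm F}^2\left(\frac{L^2}{r_{\rm F}^2}\right)^{1-\alpha}\frac{\pi\alpha}{\sin\pi\alpha}\le\frac e2\,\epsilon\ell ,$$

where we used $\sin\pi\alpha\ge\pi\alpha(1-\alpha)$.

From $|H(k)|\le\min(2,r_{\rm F}^2k^2)$ we obtain $|H|\le\sqrt2X$ and $|H|^2\le2\sqrt2X$. Thus $|\mathbb ES|=|\int H\,d\Lambda|\le\sqrt2\,\Omega\le2\epsilon\ell$, which is the second bound in (23).

Let $Y=H(K)-\sum_iH(k_i)$. The same estimate gives $|\mathbb EY|\le2\sqrt2\,\Omega$. Adding a point $k$ changes $Y$ by

$$\Delta_kY=H(K)H(k)+e^{-i\Theta(K)-i\Theta(k)}\left[\exp\left(-\frac iw\sum_{j=1}^2\frac{k_jK_j}{\lambda_j}\right)-1\right],$$

where $j$ labels Cartesian components. The square bracket has modulus at most $2\min(1,r_{\rm F}^2|k||K|)\le2[X(k)X(K)]^{1/2}$. Therefore

$$|\Delta_kY|\le(2+2\sqrt2)\,[X(k)X(K)]^{1/2}.$$

By (7), $\mathbb E|Y|^2\le[(2+2\sqrt2)^2+8]\,\Omega^2<32\,\Omega^2\le(8\epsilon\ell)^2$. Equation (22) now gives the first bound in (23).

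**Proof of (28).** We use the rescaled lengths of Section 3.5 and assume $1\le\tilde L\le\delta^{-N}$. All constants are uniform over the band and the bounded range of $q$. By (23), $G=S-\mathbb ES+O(\delta\ln\delta^{-1})$ in root mean square.

Let $\mathsf H$ be the operator with Fourier multiplier $H$. Then $S-\mathbb ES$ is the centred Poisson sum of $g_q=(1+\bar a_q)\mathsf Ha_q$. Put $r_q=a_q+iwqv$, so that

$$g_q+iwq\,\mathsf Hv=(1+\bar a_q)\,\mathsf Hr_q-iwq\,\bar a_q\,\mathsf Hv .$$

We have $|1+\bar a_q|=1$, $|a_q|\le wq|v|$ and $|\nabla r_q|\le(wq)^2|v||\nabla v|$.

Fix $s>\max(2,4N)$, and define $s_\pm$ by $1/s_\pm=1/2\mp1/s$, so that $1<s_-<2<s_+$. Hölder's inequality and the Hausdorff–Young inequality give

$$\|\mathsf Hr_q\|_{L^2}\le C\,\big\|H/|k|\big\|_{L^s}\|\nabla r_q\|_{L^{s_-}}\le C\delta^2\tilde L^{2/s},$$

$$wq\,\|\bar a_q\mathsf Hv\|_{L^2}\le C\delta^2\|v\|_{L^s}\|H\hat v\|_{L^{s_-}}\le C\delta^2\tilde L^{2/s}.$$

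Here $H/|k|\in L^s$ because $s>2$, and $v\nabla v\in L^{s_-}$ because $s_-<2$. Also $|H\hat v|\le C\min(1,k^{-2})$, uniformly in $\tilde L$. The powers of $\tilde L$ follow from scaling.

By (6), the mean square of a centred Poisson sum is the integral of its squared kernel against the intensity, which is $\delta^{-1}dn\,d^2z$. Replacing $g_q$ by $-iwq\,\mathsf Hv$ therefore changes the sum by $O(\delta^{3/2}\tilde L^{2/s})=O(\delta)$ in root mean square.

Finally,

$$|H|\left|\hat v+\frac{2\pi}{k^2}\right|\le\frac{C\tilde L^{-2}}{k^2+\tilde L^{-2}},$$

and the right-hand side has $L^2$ norm $O(1/\tilde L)$. Hence $-iwq\,\mathsf Hv=\delta q\Psi_\omega+O(\delta/\tilde L)$ in $L^2$. This last replacement changes the centred sum by $O(\delta^{1/2}/\tilde L)$. Adding the three errors and dividing by $\delta^{1/2}$ proves (28).
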